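\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BV}{\mathbb{B}}
\newcommand{\CV}{\mathbb{C}}
\newcommand{\J}{{\sf J}}
\newcommand{\R}{{\sf R}}

\begin{document}

\begin{center}
{\LARGE\bf Scalar products and form factors in the elliptic\\[1ex]
Inozemtsev chain. Determinant representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider Inozemtsev's spin-$1/2$ chain with elliptic exchange interaction, for arbitrary length, interaction range and number of magnons. We construct off-shell Bethe vectors and prove that their scalar products with on-shell vectors are Wronskians of theta functions. This gives a Gaudin-type formula for the norm, and a single determinant for the form factor of each local spin operator between states without common Bethe parameters. The Bethe parameters are subject to an explicit regularity condition, which holds, in particular, for distinct real momenta.
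\end{abstract}

\section{Introduction}

The study of correlation functions of the Heisenberg chain rests on three determinants: for the norm of a Bethe vector \cite{Gau83,Kor82}, for the scalar product of on-shell and off-shell vectors \cite{Sla89}, and for the form factors of local spins \cite{KitMT99}. They replace sums over exponentially many spin configurations and make it possible, for instance, to compute dynamical structure factors \cite{CauM05}.

It is natural to ask whether such formulas survive when the interaction is not restricted to nearest neighbours. The basic example is the Inozemtsev chain \cite{Ino90}
\begin{equation}\label{Ham}
H=\sum_{0\le j<k<L}\wp(j-k)\,(1-{\sf P}_{jk}).
\end{equation}
Here ${\sf P}_{jk}$ permutes two spins $1/2$, and the Weierstrass function has periods $L$ and $\omega$. After a shift of $\wp$ by a constant and a rescaling, \eqref{Ham} tends to the Heisenberg Hamiltonian as $\omega\to i0$ and to the Haldane--Shastry Hamiltonian as $\omega\to i\infty$. Inozemtsev \cite{Ino95,Ino00} expressed eigenvectors of $H$ through Bloch eigenfunctions of the elliptic Calogero--Moser operator \cite{FelV95}; see \cite{KlaL22} for a modern account. Commuting higher Hamiltonians were found by Chalykh \cite{Cha24}.

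Much less is known about scalar products. In the Haldane--Shastry limit there are exact results on correlation functions \cite{HalZ93}, norms and overlaps \cite{JiaLM26}. Scalar products in long chains, with interactions around the ring neglected, were studied in \cite{Ser12}. To our knowledge, at finite $L$ and $\omega$ none of the three determinants has been found for a general number $M$ of magnons. The usual methods do not apply, since they need a monodromy matrix that creates the eigenvectors. Moreover, the known wave function depends on $M(M-1)/2$ auxiliary Bethe roots in addition to the $M$ momenta.

In this paper we obtain all three determinants. Their size is at most $2M$, and they contain no auxiliary roots. The derivation has two steps. First we reduce the sum over the partitions of the lattice into up and down spins to an elliptic Cauchy determinant times a coefficient. This reduction holds for a whole family of inhomogeneous lattices, and the coefficient is the same for all of them. Then we find the zeros of the coefficient by using lattices that are too short to carry a highest weight vector with $M$ magnons.

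Section~\ref{S-N} fixes the notation, and section~\ref{S-BV} introduces Bethe vectors. The results are stated in section~\ref{S-MR}. In section~\ref{S-SI} we prove the summation identity. Scalar products and norms are computed in section~\ref{S-DD}, and form factors in section~\ref{S-FF}. Section~\ref{S-D} comments on the use and the scope of the formulas. Three auxiliary lemmas are proved in the appendices.

\section{Notation}\label{S-N}

Let $\operatorname{Im}\omega>0$, $c=2\pi i/\omega$, $\Lambda=L\ZZ+\omega\ZZ$ and $\Lambda_1=\ZZ+\omega\ZZ$. We denote by $\theta$ the odd theta function with simple zeros on $\Lambda$, normalized by
\[
\theta'(0)=1,\qquad \theta(y+\omega)=-\theta(y),\qquad \theta(y+L)=-e^{c(y+L/2)}\theta(y).
\]
The functions $\theta$ and $\wp$ with $L$ replaced by $1$ are denoted by $\vartheta$ and $\wp_1$, and $\rho=\vartheta'/\vartheta$. Both $\theta$ and $\vartheta$ satisfy the Frobenius formula
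\begin{equation}\label{Frob}
\det_{i,j}\frac{\theta(y_i-z_j+\alpha)}{\theta(y_i-z_j)\theta(\alpha)}
=\frac{\theta\bigl(\alpha+\sum_i(y_i-z_i)\bigr)}{\theta(\alpha)}\,
\frac{\prod_{i<j}\theta(y_j-y_i)\theta(z_i-z_j)}{\prod_{i,j}\theta(y_i-z_j)}.
\end{equation}

A {\it Bloch function} with character $\chi$ is a meromorphic function such that $f(y+\lambda)=\chi(\lambda)f(y)$ for $\lambda\in\Lambda$. Nonzero Bloch functions with distinct characters are linearly independent. For a point $P=(\alpha,k)\in\CC^2$ we set
\begin{equation}
g_P(y)=\theta(y+\alpha)e^{ky},\qquad \chi_P(\omega)=e^{k\omega},\qquad \chi_P(L)=e^{c\alpha+kL}.
\end{equation}
Then $g_P/\theta$ is a Bloch function with character $\chi_P$. Every character has this form, and $\chi_P=1$ implies $\alpha\in\Lambda$. The shifts of $P$ by $(\omega,0)$ and $(L,-c)$ preserve $\chi_P$ and multiply $g_P$ by constants.

A magnon with momentum $p$ is described by the Bethe parameter $a=-\omega p/2\pi$. We always assume $a\notin\Lambda_1$ and put
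\begin{equation}\label{ga}
P(a)=(La,-\rho(a)),\qquad g_a(y)=g_{P(a)}(y)=\theta(y+La)e^{-\rho(a)y},\qquad \xi(a)=e^{ca-\rho(a)}.
\end{equation}
The Lam\'e function $\phi_a$ is a Bloch function with character $\chi_{P(a)}$. Its definition and its expansion at $j\in\ZZ$ are
\begin{equation}\label{Lame}
\phi_a(y)=\frac{\vartheta(y+a)}{\vartheta(y)\vartheta(a)}e^{-\rho(a)y},\qquad
\phi_a(j+h)=\xi(a)^j\Bigl(\frac1h-\frac{\wp_1(a)}2h+O(h^2)\Bigr).
\end{equation}

A bar denotes an ordered set, for example $\bar y=\{y_1,\dots,y_M\}$, and $\bar y_l=\bar y\setminus y_l$. We write
\[
\theta(\bar y)=\prod_m\theta(y_m),\qquad \Delta(\bar y)=\prod_{i<j}\theta(y_j-y_i),\qquad
d_M=\prod_{j=1}^Mj!,\qquad \epsilon_M=(-1)^{M(M-1)/2}.
\]
Finally, $W(f_1,\dots,f_n;w)=\det_{i,j}f_j^{(i-1)}(w)$ is the Wronskian. If $w$ is omitted, then $w=0$, and the empty Wronskian equals $1$. Inside a Wronskian, $g_{\bar P}$ stands for the list $g_{P_1},\dots,g_{P_M}$, and similarly for $g_{\bar a}$.

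\section{Bethe vectors}\label{S-BV}

\subsection{Bethe functions}

A {\it Bethe function} with parameters $\bar P$ is a function
\begin{equation}\label{psi}
\psi(\bar y)=\frac{q(\bar y)}{\Delta(\bar y)\theta(\bar y)},\qquad q\ \text{entire},\qquad
(\partial_i-\partial_j)q\big|_{y_i=y_j}=0\quad(i\ne j),
\end{equation}
which is a Bloch function of each $y_m$ with character $\chi_{P_m}$. The last condition in \eqref{psi} is the quasi-invariance of \cite{ChaV90,ChaEO03}. It says that the Laurent expansion of $\psi$ in $h=y_i-y_j$, at fixed $y_i+y_j$, has no constant term. We call $\psi$ {\it on-shell} if $\hat q=q/\theta(\bar y)$ is entire, that is, if $\psi$ has no poles at $y_m\in\Lambda$.

The set $\bar P$ is called {\it regular} if the moduli $|\chi_{P_1}|,\dots,|\chi_{P_M}|$ are pairwise distinct characters.

\begin{lemma}\label{L-dim}
For regular $\bar P$ the space of Bethe functions is one-dimensional, and each of its elements extends to a holomorphic family of Bethe functions near $\bar P$.
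\end{lemma}

\begin{lemma}\label{L-Wr}
Let $\psi$ be a Bethe function with regular parameters. There is a constant $\nu$ such that
\begin{equation}\label{nu}
q(w,\dots,w)=\nu\, d_M\, W(g_{\bar P};w).
\end{equation}
If $\psi$ is on-shell and $\nu\ne0$, then $W(g_{\bar P_l})\ne0$ for all $l$, and there are constants $t_m$ and $\gamma\ne0$ such that
\begin{gather}
G(y):=g_{P_M}(y)+\sum_{m<M}t_mg_{P_m}(y)=\frac{\gamma\, y^{2M-1}}{(2M-1)!}+O(y^{2M}),\label{BE}\\
\hat q(0)=\nu\gamma\, d_{M-1}W(g_{\bar P_M}).\label{q0}
\end{gather}
\end{lemma}

The proofs are given in appendices~\ref{A-dim} and~\ref{A-Wr}. The constant $\nu$ records the normalization of $\psi$, whereas $\gamma$ depends on $\bar P$ only. Condition \eqref{BE} is a system of Bethe equations written in terms of orders of vanishing, in the spirit of \cite{MukV04}.

For vectors $u_1,\dots,u_M\in\CC^M$ we set
\begin{equation}\label{br}
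\psi[y_1,u_1;\dots;y_M,u_M]=\sum_{\sigma\in\mathfrak S_M}\psi(y_{\sigma(1)},\dots,y_{\sigma(M)})\prod_{m=1}^M(u_{\sigma(m)})_m .
\end{equation}
This expression is linear in each $u_i$ and symmetric in the pairs $(y_i,u_i)$. It has at most a simple pole at $y_1=y_2$. If $u_1=u_2$, it is even in $y_1-y_2$ with no constant term, so it has a double zero. Hence, for any number $\eta$,
\begin{equation}\label{core}
\psi\bigl[y+h,\,(h^{-1}+\eta)u+O(h);\ y,u;\ \dots\bigr]\quad\text{is regular at } h=0.
\end{equation}

\subsection{Vectors of the spin chain}

Now let $P_m=P(a_m)$. We say that $\psi$ has parameters $\bar a$, and we call $\bar a$ regular if $\bar P$ is regular. Explicitly, the pairs $(|\xi(a_m)|,|e^{\omega\rho(a_m)}|)$ must be distinct.

The basis of the $M$-magnon space is labelled by the sets $\bar j\subset\ZZ/L\ZZ$ of positions of the down spins. For $x\notin\Lambda_1$ we define the Bethe vector $\BV_x(\psi)$ and the dual Bethe vector $\CV_x(\psi)$ by their components:
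\begin{equation}\label{BC}
\begin{aligned}
\BV_x(\psi)_{\bar j}&=\sum_{\sigma\in\mathfrak S_M}\psi(j_{\sigma(1)}-x,\dots,j_{\sigma(M)}-x)\prod_m\xi(a_m)^{-j_{\sigma(m)}},\\
\CV_x(\psi)_{\bar j}&=\sum_{\sigma\in\mathfrak S_M}\psi(x-j_{\sigma(1)},\dots,x-j_{\sigma(M)})\prod_m\xi(a_m)^{j_{\sigma(m)}}.
\end{aligned}
\end{equation}
These expressions are $L$-periodic in each $j_m$. For on-shell $\psi$ they are also defined at $x=0$, and then we omit the subscript.

The on-shell vectors are those of Inozemtsev's ansatz. Since our parametrization differs from \cite{Ino95,KlaL22}, we check directly that they are eigenvectors. The operators
\[
\sum_m\partial_m\qquad\text{and}\qquad \sum_m\partial_m^2-2\sum_{m\ne l}\wp(y_m-y_l)
\]
preserve on-shell Bethe functions. Indeed, near $h=y_i-y_j=0$ the second one equals $2\partial_h^2-4h^{-2}$ plus terms that are regular and even in $h$, so it preserves expansions of the form $Ah^{-1}+O(h)$. By lemma~\ref{L-dim} the two operators act on $\psi$ as scalars $\mu$ and $E$. Conversely, a Bloch eigenfunction of the second operator with only simple poles on the diagonals is an on-shell Bethe function. The first eigenvalue equation shows that $\BV(\psi)$ is an eigenvector of the lattice shift.

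Let $\varphi=(\phi_{-a_1},\dots,\phi_{-a_M})$ and $v_j=\Res_{y=j}\varphi$, so that $\BV(\psi)_{\bar j}=\psi[j_1,v_{j_1};\dots;j_M,v_{j_M}]$. Replacing the $m$th pair by $(y,\varphi(y))$ gives an elliptic function $\Phi_m(y)$. By \eqref{core} it is regular at $y=j_l$ for $l\ne m$. Apply the residue theorem to $\wp(y-j_m)\Phi_m(y)$ and sum over $m$. Using \eqref{Lame} we get
\[
\sum_m\sum_{j\notin\bar j}\wp(j-j_m)\BV(\psi)_{\bar j_m\cup j}
=\Bigl(\frac12\sum_m\wp_1(a_m)-\frac E2-\sum_{m\ne l}\wp(j_m-j_l)\Bigr)\BV(\psi)_{\bar j}.
\]
This is the eigenvalue equation for $H$, with energy $M\sum_{j=1}^{L-1}\wp(j)+\frac E2-\frac12\sum_m\wp_1(a_m)$.

\medskip
{\sl Remark.} In the Hermitian case $\omega\in i\mathbf R$, the function $\omega\rho(a)$ is real and strictly monotone on the segment $(0,\omega)$. Thus real momenta that are distinct modulo $2\pi$ always form a regular set. If a regular set of momenta is closed under complex conjugation, then $\overline{\psi(\overline{y_1},\dots,\overline{y_M})}$ and $\psi(-y_1,\dots,-y_M)$ have the same characters up to order. By lemma~\ref{L-dim}, $\CV(\psi)$ is then proportional to the Hermitian conjugate of $\BV(\psi)$.

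\section{Main results}\label{S-MR}

In this section $\psi$ and $\tilde\psi$ are Bethe functions with regular parameters $\bar a$ and $\bar b$, where $\#\bar a=M\ge1$ and $\#\bar b=\tilde M$. Their constants from lemma~\ref{L-Wr} are $\nu,\gamma$ and $\tilde\nu,\tilde\gamma$. We assume that $b_l-a_m\notin\Lambda_1$ for all $l,m$, and set
\begin{equation}
\delta=\sum_lb_l-\sum_ma_m,\qquad
{\sf C}(\bar b|\bar a)=\frac{\prod_{m<l}\vartheta(b_l-b_m)\prod_{m<l}\vartheta(a_l-a_m)}{\prod_{l,m}\vartheta(b_l-a_m)}.
\end{equation}

\begin{prop}\label{P-SP}
Let $\psi$ be on-shell, $\tilde\psi$ arbitrary, and $\tilde M=M$. Then
\begin{equation}\label{SP}
\CV_x(\tilde\psi)\BV_x(\psi)=(-1)^M\nu\tilde\nu\,{\sf C}(\bar b|\bar a)\,
\frac{\vartheta(x+\delta)}{\vartheta(x)}\,e^{x\sum_m(\rho(a_m)-\rho(b_m))}\;W(g_{\bar a},g_{\bar b}).
\end{equation}
\end{prop}

The two sets of parameters enter the determinant on an equal footing, as in the Kostov--Matsuo form \cite{KosM12} of the scalar product for the Heisenberg chain.

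\begin{prop}\label{P-N}
Let $\psi$ be on-shell, and let $\dot g_a=\partial g_a/\partial a$. Then
\begin{equation}\label{Norm}
\CV(\psi)\BV(\psi)=\nu^2\,{\sf G}(\bar a),\qquad
{\sf G}(\bar a)=W(\dot g_{a_1},g_{a_1},\dots,\dot g_{a_M},g_{a_M}).
\end{equation}
\end{prop}

This formula is of Gaudin type. After rescaling the $t_m$, equations \eqref{BE} read $\sum_{m=1}^Mt_mg_{a_m}^{(n)}(0)=\delta_{n,2M-1}$ for $0\le n<2M$. Their Jacobian with respect to $(a_1,t_1,\dots,a_M,t_M)$ is $t_1\cdots t_M\,{\sf G}(\bar a)$. Note also that in the Hermitian case \eqref{Norm} forces $\nu\ne0$ for every nonzero on-shell vector with a self-conjugate set of momenta.

Let $S_j^\pm$ and $S_j^z$ be the spin operators at site $j$. By translation invariance it suffices to take $j=0$.

\begin{prop}\label{P-FF}
Let $\psi$ and $\tilde\psi$ be on-shell with $\nu\tilde\nu\ne0$, and put
\begin{equation}\label{F}
{\sf F}(\bar b|\bar a)=\gamma\tilde\gamma\,\vartheta(\delta)\,{\sf C}(\bar b|\bar a)\,
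W(g_{a_1},\dots,g_{a_{M-1}},g_{b_1},\dots,g_{b_{\tilde M-1}}).
\end{equation}
If $\tilde M=M+1$, then
\begin{equation}\label{FFm}
\CV(\tilde\psi)S_0^-\BV(\psi)=\CV(\psi)S_0^+\BV(\tilde\psi)
=(-1)^M\nu\tilde\nu\,\frac{\prod_m\vartheta(a_m)}{\prod_l\vartheta(b_l)}\;{\sf F}(\bar b|\bar a).
\end{equation}
If $\tilde M=M$, then
\begin{equation}\label{FFz}
\CV(\tilde\psi)S_0^z\BV(\psi)=-\nu\tilde\nu\,{\sf F}(\bar b|\bar a).
\end{equation}
\end{prop}

The next three sections contain the proofs.

\section{Summation identities}\label{S-SI}

\subsection{Inhomogeneous lattices}

Fix two sets of points $\bar P$ and $\bar Q$ of cardinality $M$. A {\it lattice} for $(\bar P,\bar Q)$ consists of distinct points $z_1,\dots,z_\ell$ modulo $\Lambda$, numbers $\eta_1,\dots,\eta_\ell$, two vector functions $\varphi,\varphi^*$ and a matrix function $K$. We require that $\varphi_m$, $\varphi_l^*$ and $K_{ml}$ be nonzero Bloch functions with characters $\chi_{P_m}^{-1}$, $\chi_{Q_l}$ and $\chi_{Q_l}/\chi_{P_m}$, holomorphic outside the points $z_j+\Lambda$, and that
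\begin{equation}\label{lat}
\varphi(z_j+h)=(h^{-1}-\eta_j)v_j+O(h),\qquad
\varphi^*(z_j+h)=(h^{-1}+\eta_j)v_j^*+O(h),\qquad K'=\varphi\,\varphi^{*T}
\end{equation}
for some vectors $v_j,v_j^*$. Functions with such expansions were introduced by Krichever \cite{Kri80}, with $z_j$ and $\eta_j$ playing the role of coordinates and momenta of classical Calogero--Moser particles.

The spin chain corresponds to $P_m=P(a_m)$, $Q_l=P(b_l)$, $\ell=L$, $z_j=j$, $\eta_j=0$ and
\begin{equation}\label{Kch}
\varphi_m=\phi_{-a_m},\qquad\varphi_l^*=\phi_{b_l},\qquad
K_{ml}(y)=-\frac{\vartheta(y+b_l-a_m)}{\vartheta(y)\vartheta(b_l-a_m)}\,e^{(\rho(a_m)-\rho(b_l))y}.
\end{equation}
Indeed, $K_{ml}'-\varphi_m\varphi_l^*$ is an entire Bloch function for $\Lambda_1$, and it vanishes because $b_l-a_m\notin\Lambda_1$. By \eqref{Frob},
\begin{equation}\label{detK}
\det K(x)=(-1)^M\epsilon_M\,{\sf C}(\bar b|\bar a)\frac{\vartheta(x+\delta)}{\vartheta(x)}\,e^{x\sum_m(\rho(a_m)-\rho(b_m))}.
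\end{equation}

We call $(\bar P,\bar Q)$ {\it non-resonant} if no product of $n$ characters $\chi_{Q_l}/\chi_{P_m}$ is trivial, where $1\le n\le M$ and repetitions are allowed. This holds as soon as the first coordinates of the points $Q_l$ are generic.

\subsection{Sums over subsets as residues}

For $0\le n\le M$ let $\mathcal X_n$ be the space of functions $\Xi[y_1,A_1;\dots;y_n,A_n]$, meromorphic in the $y_i$ and linear in each $M\times M$ matrix $A_i$, with the following properties.
\begin{itemize}
\item[(a)] $\Xi$ is symmetric in the pairs $(y_i,A_i)$, and has poles only at $y_i\in\Lambda$ and $y_i-y_j\in\Lambda$.
\item[(b)] If $A_1$ is the matrix unit $E_{ml}$, then $\Xi$ is a Bloch function of $y_1$ with character $\chi_{P_m}/\chi_{Q_l}$.
\item[(c)] Let $A_i=u_iu_i^{*T}$ for $i=1,2$, and $h=y_1-y_2$. Then $\Xi=O(h^{-2})$. If $u_1=u_2$ or $u_1^*=u_2^*$, then $\Xi=O(h)$. If both equalities hold, then $\Xi=O(h^2)$.
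\end{itemize}
The main example is the following. Let $\psi$ and $\tilde\psi$ be Bethe functions with parameters $\bar P$ and $\bar Q$, and put $\psi^*(\bar y)=\tilde\psi(-\bar y)$. By the properties of \eqref{br}, the formula
\begin{equation}\label{Xi}
\Xi[y_1,u_1u_1^{*T};\dots;y_M,u_Mu_M^{*T}]=\psi[y_1,u_1;\dots;y_M,u_M]\;\psi^*[y_1,u_1^*;\dots;y_M,u_M^*]
\end{equation}
defines an element of $\mathcal X_M$.

Given a lattice, we put $r_j=v_jv_j^{*T}$ and define a functional $Z_n(x)$ on $\mathcal X_n$ by
\begin{equation}
Z_n(x)\Xi=\sum_{j_1<\dots<j_n}\Xi[z_{j_1}-x,r_{j_1};\dots;z_{j_n}-x,r_{j_n}].
\end{equation}
For the spin chain and for \eqref{Xi} we have $Z_M(x)\Xi=\CV_x(\tilde\psi)\BV_x(\psi)$.

For a matrix function $A(y)$, meromorphic near $y=0$, define $\J[A]:\mathcal X_n\to\mathcal X_{n-1}$ by
\[
\J[A]\Xi=\Res_{y=0}\Xi[y,A(y);\dots].
\]
Properties (a)--(c) are preserved, because the residue is an integral over a small circle that stays away from the other variables. Finally, we define functionals $I_n(s,x)$ on $\mathcal X_n$ by $I_0=1$ and
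\begin{equation}\label{I}
I_n(s,x)=\frac{\J[K(x)]^n}{n!}+\int_0^sI_{n-1}(s',x)\,\J[yK'(x+s'y)]\,ds'.
\end{equation}
In the first term $K(x)$ is a constant matrix. For fixed $\Xi$, the number $I_n(s,x)\Xi$ is a polynomial in $s$ and in the entries of $K(x),K'(x),\dots$, homogeneous of degree $n$ in these entries.

\begin{lemma}\label{L-comm}
The operators $\J[A]$ with constant matrices $A$ commute. The operators $U=\J[yK'(x+sy)]$ and $V=\J[K'(x+sy)]$ commute.
\end{lemma}

\begin{proof}
Put $F(y_1,y_2)=\Xi[y_1,A(y_1);y_2,\tilde A(y_2);\dots]$. Exchanging the two contours gives
\[
\bigl(\J[A]\J[\tilde A]-\J[\tilde A]\J[A]\bigr)\Xi=\Res_{y_2=0}\ \Res_{y_1=y_2}F.
\]
By (c), the polar part of $\Xi$ at $y_1=y_2$ is skew in $u_1,u_2$ and skew in $u_1^*,u_2^*$. Hence it is symmetric in $A_1,A_2$. For constant matrices, (a) then shows that it is symmetric in $y_1,y_2$, so it has the form $B(\frac{y_1+y_2}2)(y_1-y_2)^{-2}$. The inner residue is $\frac12B'(y_2)$, and the residue of a derivative is zero.

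For $U$ and $V$ the matrices are proportional to $u_iu_i^{*T}$ with $u_i=\varphi(x+sy_i)$ and $u_i^*=\varphi^*(x+sy_i)$. Since $u_1-u_2$ and $u_1^*-u_2^*$ are $O(y_1-y_2)$, property (c) shows that $F$ is regular at $y_1=y_2$.
\end{proof}

\begin{lemma}\label{L-sum}
For any lattice with non-resonant $(\bar P,\bar Q)$ and any $n\le M$, we have $Z_n(x)=I_n(1,x)$.
\end{lemma}

\begin{proof}
We show that both sides satisfy the same recursion in $n$. First,
\begin{equation}\label{dI}
\partial_xI_n(s,x)=I_{n-1}(s,x)V.
\end{equation}
At $s=0$ this follows from the first part of lemma~\ref{L-comm}. Further, $\partial_sI_n=I_{n-1}U$ and $\partial_xU=\partial_sV$. So by induction on $n$, with $I_{-1}=0$,
\[
\partial_s(\partial_xI_n-I_{n-1}V)=(\partial_xI_{n-1})U-(\partial_sI_{n-1})V=I_{n-2}(VU-UV)=0.
\]
This proves \eqref{dI}.

Next, fix distinct $j_2,\dots,j_n$ and consider the elliptic function
\[
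y\mapsto\Xi[y,K'(x+y);z_{j_2}-x,r_{j_2};\dots;z_{j_n}-x,r_{j_n}].
\]
By \eqref{lat} and (c) it is regular at the points $z_{j_i}-x$. Since $K'(z_j+h)=r_jh^{-2}+O(1)$, its residue at any other point $z_j-x$ is the value of $\partial_y\Xi[y,r_j;\dots]$ at this point. The only remaining pole is $y=0$. Summing the residue theorem over the subsets $\{j_2,\dots,j_n\}$, we obtain
\begin{equation}\label{dZ}
\partial_xZ_n(x)=Z_{n-1}(x)\,\J[K'(x+y)].
\end{equation}

The lemma is trivial for $n=0$. If it holds for $n-1$, then \eqref{dI} and \eqref{dZ} show that $Z_n(x)\Xi-I_n(1,x)\Xi$ does not depend on $x$. On the other hand, it is a finite sum of Bloch functions whose characters are products of $n$ factors $\chi_{Q_l}/\chi_{P_m}$. None of these characters is trivial, so the constant is zero.
\end{proof}

\begin{cor}\label{C-sum}
Let $\Xi$ be given by \eqref{Xi} with $\psi$ on-shell. For any lattice with non-resonant $(\bar P,\bar Q)$,
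\begin{equation}\label{sum}
Z_M(x)\Xi=\R(\psi,\tilde\psi)\det K(x),\qquad
\R(\psi,\tilde\psi)=\Res_{y_M=0}\cdots\Res_{y_1=0}\psi(\bar y)\tilde\psi(-\bar y).
\end{equation}
\end{cor}

\begin{proof}
The pole of $\Xi$ at $y_1=0$ is at most simple, so $U\Xi=0$ and $Z_M(x)\Xi=\J[K(x)]^M\Xi/M!$. Consider the symmetric multilinear form $T(A_1,\dots,A_M)=\J[A_M]\cdots\J[A_1]\Xi$ on constant matrices $A_i=u_iu_i^{*T}$. If $u_1=u_2$ or $u_1^*=u_2^*$, then $y_1y_2\Xi$ is holomorphic near $y_1=y_2=0$ and vanishes on $y_1=y_2$. Thus the first two residues give zero. Hence $T$ is alternating in the $u_i$ and in the $u_i^*$:
\begin{equation}\label{T}
T(A_1,\dots,A_M)=T(E_{11},\dots,E_{MM})\det(u_1,\dots,u_M)\det(u_1^*,\dots,u_M^*).
\end{equation}
Here $T(E_{11},\dots,E_{MM})=\R(\psi,\tilde\psi)$. Therefore $T(K,\dots,K)=M!\,\R(\psi,\tilde\psi)\det K$.
\end{proof}

\section{Calculation of the scalar product}\label{S-DD}

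The coefficient $\R$ in \eqref{sum} does not depend on the lattice. We use this freedom to prove the following formula.

\begin{prop}\label{P-R}
Let $\psi$ and $\tilde\psi$ be Bethe functions with regular parameters $\bar P$ and $\bar Q$, and let $\psi$ be on-shell. Then
\begin{equation}\label{RW}
\R(\psi,\tilde\psi)=\epsilon_M\,\nu\tilde\nu\,W(g_{\bar P},g_{\bar Q}).
\end{equation}
\end{prop}

The lattices we need come from the next lemma. It is based on the description of Calogero--Moser spectral curves in \cite{Kri80,DHoP98}, and is proved in appendix~\ref{A-CM}.

\begin{lemma}\label{L-CM}
Let $\Gamma(P)=\sum_{n=0}^\ell e_ng_P^{(n)}(0)$, where $\ell\ge1$ and $e_\ell=1$.
\begin{itemize}
\item[\rm(i)] For generic $\alpha$, the roots of $\Gamma(\alpha,k)$ in $k$ are simple.
\item[\rm(ii)] There exist distinct points $z_1,\dots,z_\ell$ modulo $\Lambda$ and numbers $\eta_1,\dots,\eta_\ell$ with the following property. For each zero $P$ of $\Gamma$ and each sign, there is a nonzero Bloch function with character $\chi_P^{\pm1}$, holomorphic outside the $z_j+\Lambda$, whose expansion at each $z_j+h$ has the form ${\rm const}\cdot(h^{-1}\pm\eta_j)+O(h)$.
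\end{itemize}
\end{lemma}

By lemma~\ref{L-dim} it is enough to prove \eqref{RW} for generic $\bar Q$. Write $Q_l=(\tilde\alpha_l,\tilde k_l)$. Multiplication of $\tilde\psi$ by $e^{\kappa\sum y_m}$ shifts all the $\tilde k_l$ by $\kappa$ and preserves $\tilde\nu$. We compare the two polynomials
\[
\R(\kappa)=\R\bigl(\psi,e^{\kappa\sum y_m}\tilde\psi\bigr),\qquad D(\kappa)=W(g_{\bar P},e^{\kappa y}g_{\bar Q}).
\]
We may assume that $W(g_{\bar Q})\ne0$, that $\tilde\alpha_l\notin\Lambda$, and that the non-resonance condition holds for all $\kappa$. Put $N=M(M-1)$.

\subsection{Zeros}

{\sl The degree of $D$ is at least $N$.} Let $n_1<\dots<n_M$ be the orders of vanishing at $0$ in the span of $g_{\bar P}$. The number $d=\sum_i(n_i-i+1)$ is the order of $W(g_{\bar P};w)$ at $w=0$. This Wronskian is a nonzero theta function with $M$ zeros modulo $\Lambda$. Hence $d\le M$ and $n_M\le2M-1$. Choosing triangular bases and rescaling $y\to y/\kappa$, we see that $\kappa^{d-M^2}D(\kappa)$ tends, as $\kappa\to\infty$, to a nonzero multiple of
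\[
W(y^{n_1},\dots,y^{n_M},e^y,ye^y,\dots,y^{M-1}e^y).
\]
This number is not zero. Indeed, suppose that a combination of the $y^{n_i}$ plus $f(y)e^y$, with $\deg f<M$, is $O(y^{2M})$. The $n$th derivative of $f(y)e^y$ at $0$ is a polynomial in $n$ of degree less than $M$. It vanishes at the $M$ integers in $[0,2M-1]$ different from the $n_i$. So $f=0$, and the combination is trivial. Thus $\deg D=M^2-d\ge N$.

\medskip
{\sl The roots of $D$ are simple.} Regard $W(g_{\bar P},g_{\bar Q})$ as a polynomial in $\tilde k_1,\dots,\tilde k_M$ over the field of meromorphic functions of the $\tilde\alpha_l$. We have just seen that it is nonzero. If the other points are generic, then as a function of one point $Q_l$ it is either independent of $\tilde k_l$ or proportional to a function $\Gamma$. By lemma~\ref{L-CM}(i), it has no repeated factor containing $\tilde k_l$. So it is square-free. This property survives a linear change of the variables $\tilde k_l$. Hence the discriminant of $D(\kappa)$ is nonzero for generic $\bar Q$.

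\medskip
{\sl Every root of $D$ is a root of $\R$.} Absorb the root into $\bar Q$, so that $W(g_{\bar P},g_{\bar Q})=0$. A linear relation between the rows of this determinant gives a function $\Gamma$ with $\ell\le2M-1$ that vanishes at all the $P_m$ and $Q_l$. Here $\ell\ge1$, because $g_{Q_l}(0)\ne0$. Lemma~\ref{L-CM}(ii) provides $\varphi$ and $\varphi^*$ with the expansions \eqref{lat}.

The product $\varphi_m\varphi_l^*$ has no residues, and its character $\chi$ is nontrivial. For any primitive $F$ of it, $F(y+\lambda)-\chi(\lambda)F(y)$ is constant in $y$. Since the shifts commute, this constant equals $F_0(1-\chi(\lambda))$ for some $F_0$. Taking $K_{ml}=F-F_0$ we obtain a lattice with $\ell<2M$ sites.

Consider the $M$-magnon vector on this lattice with components
\[
B_{\bar j}=\psi[z_{j_1}-x,v_{j_1};\dots;z_{j_M}-x,v_{j_M}].
\]
Replace the first pair by $(y-x,\varphi(y))$. Since $\psi$ is on-shell, \eqref{core} and the residue theorem give $\sum_{j\notin\bar j}B_{\bar j\cup j}=0$ for every set $\bar j$ of cardinality $M-1$. Thus $B$ is annihilated by the total raising operator of $\mathfrak{sl}_2$. Its weight $\ell-2M$ is negative, so $B=0$. By \eqref{sum}, $\R\det K(x)\equiv0$.

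It remains to check that $\det K\not\equiv0$. Suppose the contrary, and let $f(x)$ and $f^*(x)$ be any local holomorphic left and right null vectors of $K(x)$. Then $0=f^TK'f^*=(f^T\varphi)(\varphi^{*T}f^*)$. So one of the two factors, say the second, vanishes for all choices of the null vector. Then $K'f^*=0$, and hence $K(f^*)'=0$. The kernel of $K$ is therefore constant, and there is a constant $f^*\ne0$ with $\varphi^{*T}f^*\equiv0$. This is impossible, since the $\varphi_l^*$ have distinct characters. We conclude that $\R=0$.

\subsection{Leading coefficients}

By \eqref{psi},
\[
\R(\kappa)=(-1)^M\epsilon_M\Res_{y_M=0}\cdots\Res_{y_1=0}
\frac{\hat q(\bar y)\,\tilde q(-\bar y)\,e^{-\kappa\sum y_m}}{\Delta(\bar y)^2\,\theta(\bar y)},
\]
where $\tilde q$ is the numerator of $\tilde\psi$. The denominator is $\prod_{i<j}(y_j-y_i)^2\prod_my_m$ times a holomorphic function equal to $1$ at the origin. By homogeneity, $\deg\R\le N$. We use the following case of the Morris identity, in the form given in \cite{Zei99}:
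\[
\Res_{y_M=0}\cdots\Res_{y_1=0}\frac{\prod_m(1-y_m)^{-t}}{\prod_{i<j}(y_j-y_i)^2\prod_my_m}
=\frac1{M!}\prod_{j=0}^{M-1}\frac{(t+j)(t+j+1)\cdots(t+j+M-2)}{j!^2}.
\]
Comparing the coefficients of $t^N$, we see that the same residue with numerator $e^{\sum y_m}$ equals $1/(d_Md_{M-1})$. Since $N$ is even, \eqref{nu} gives
\begin{equation}\label{lead}
\R(\kappa)=(-1)^M\epsilon_M\,\frac{\hat q(0)}{d_{M-1}}\,\tilde\nu\,W(g_{\bar Q})\,\kappa^N+O(\kappa^{N-1}).
\end{equation}

By the previous subsection, $D$ divides $\R$ and $\deg D\ge N$. So $\R$ is a constant multiple of $D$. If $\nu=0$, then $\hat q(0)=0$, and hence $\R=0$. If $\nu\ne0$, replace the column $g_{P_M}$ in $D$ by the function $G$ of \eqref{BE}. Only the last entry of this column is nonzero, so
\[
D(\kappa)=(-1)^M\gamma\,W(g_{\bar P_M},e^{\kappa y}g_{\bar Q})
=(-1)^M\gamma\,W(g_{\bar P_M})W(g_{\bar Q})\,\kappa^N+O(\kappa^{N-1}).
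\]
Together with \eqref{lead} and \eqref{q0}, this gives $\R=\epsilon_M\nu\tilde\nu D$. Proposition~\ref{P-R} is proved.

\subsection{Return to the spin chain}

For generic $\bar b$ the lattice \eqref{Kch} is non-resonant. Then \eqref{sum} and \eqref{RW} give
\begin{equation}\label{SPK}
\CV_x(\tilde\psi)\BV_x(\psi)=\epsilon_M\,\nu\tilde\nu\,W(g_{\bar a},g_{\bar b})\det K(x).
\end{equation}
By lemma~\ref{L-dim} and continuity, this holds for all regular $\bar b$ with $b_l-a_m\notin\Lambda_1$. Substituting \eqref{detK} we obtain proposition~\ref{P-SP}.

Now take a holomorphic family $\tilde\psi$ with $\tilde\psi=\psi$ at $\bar b=\bar a$. As $\bar b\to\bar a$,
\[
{\sf C}(\bar b|\bar a)\,W(g_{\bar a},g_{\bar b})\to\epsilon_MW(g_{a_1},\dots,g_{a_M},\dot g_{a_1},\dots,\dot g_{a_M})=(-1)^M{\sf G}(\bar a).
\]
Hence $\CV_x(\psi)\BV_x(\psi)=\nu^2{\sf G}(\bar a)$. Letting $x\to0$ we obtain proposition~\ref{P-N}.

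\section{Form factors}\label{S-FF}

We now prove proposition~\ref{P-FF}. The functions $\varphi$, $\varphi^*$ and $K$ are given by \eqref{Kch}, with $l=1,\dots,\tilde M$.

\subsection{The case $\tilde M=M+1$}

The reflection $j\to-j$ exchanges $\BV$ and $\CV$, so the two matrix elements in \eqref{FFm} are equal. Consider
\[
F(x)=\sum_{\#\bar j=M}\psi^*[0,\varphi^*(x);j_1-x,v^*_{j_1};\dots;j_M-x,v^*_{j_M}]\;\BV_x(\psi)_{\bar j}.
\]
By \eqref{core}, the terms with $0\in\bar j$ are regular at $x=0$. Therefore $\Res_{x=0}F=\CV(\tilde\psi)S_0^-\BV(\psi)$.

Let $\tilde\psi_l$ be the restriction of $\tilde\psi$ to $y_l=0$. It is a Bethe function with parameters $\bar b_l$. Its numerator is the restriction of $(-1)^{l-1}\tilde q/\theta(\bar y)$. Expanding \eqref{br} with respect to the first pair we get
\[
F(x)=\sum_{l=1}^{M+1}\phi_{b_l}(x)\,\CV_x(\tilde\psi_l)\BV_x(\psi).
\]
By \eqref{nu} and \eqref{q0}, the constant $\tilde\nu_l$ of $\tilde\psi_l$ satisfies $\tilde\nu_lW(g_{\bar b_l})=(-1)^{l-1}\tilde\nu\tilde\gamma\,W(g_{\bar b_{M+1}})$. By lemma~\ref{L-Wr}, all the lists $g_{\bar b_l}$ span the same space modulo $y^{2M+1}$. So the ratio $W(g_{\bar a},g_{\bar b_l})/W(g_{\bar b_l})$ does not depend on $l$. Using also \eqref{BE} for $\bar a$, we find
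\[
\tilde\nu_l\,W(g_{\bar a},g_{\bar b_l})=(-1)^{M+l-1}\tilde\nu\gamma\tilde\gamma\,W(g_{\bar a_M},g_{\bar b_{M+1}}).
\]
Thus \eqref{SPK} turns the sum over $l$ into the expansion of a determinant along its first row:
\[
F(x)=(-1)^M\epsilon_M\,\nu\tilde\nu\gamma\tilde\gamma\,W(g_{\bar a_M},g_{\bar b_{M+1}})\,
\det\begin{pmatrix}\varphi^*(x)^T\\K(x)\end{pmatrix}.
\]
Up to factors in rows and columns, the last determinant is of the form \eqref{Frob}, for the sets $\bar b$ and $\{0,\bar a\}$. Its residue at $x=0$ is
\[
(-1)^M\epsilon_{M+1}\,\vartheta(\delta)\,{\sf C}(\bar b|\bar a)\,\frac{\prod_m\vartheta(a_m)}{\prod_l\vartheta(b_l)}.
\]
Since $\epsilon_M\epsilon_{M+1}=(-1)^M$, this proves \eqref{FFm}.

\subsection{The case $\tilde M=M$}

With $\Xi$ as in \eqref{Xi}, put $\Xi_1=\J[K'(x)/y]\Xi\in\mathcal X_{M-1}$. The equality $Z_{M-1}(x)\Xi_1=I_{M-1}(1,x)\Xi_1$ holds even in the resonant case. Indeed, by lemma~\ref{L-sum} it holds for off-shell $\tilde\psi$ with generic $\bar b$, and both sides are continuous in the family of lemma~\ref{L-dim}.

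When both functions are on-shell, $\Xi_1=\Xi[0,K'(x);\dots]$. By (c), $\Xi_1[y,K'(x+sy);\dots]$ is regular at $y=0$. So the integral in \eqref{I} drops out, and
\[
Z_{M-1}(x)\Xi_1=\frac{T(K',K,\dots,K)}{(M-1)!},\qquad T(A_1,\dots,A_M)=\J[A_M]\cdots\J[A_2]\,\Xi[0,A_1;\dots],
\]
where $K$ and $K'$ are taken at $x$. This form $T$ is symmetric in $A_2,\dots,A_M$. By (c) it vanishes if $u_1=u_2$ or $u_1^*=u_2^*$. The transpositions $(1\,i)$ generate $\mathfrak S_M$, so \eqref{T} holds again. Hence
\begin{equation}\label{Z1}
Z_{M-1}(x)\Xi_1=\R_1\,\partial_x\det K(x),\qquad
\R_1=\Res_{y_M=0}\cdots\Res_{y_2=0}\psi(\bar y)\tilde\psi(-\bar y)\big|_{y_1=0}.
\end{equation}
The left-hand side is the sum over sets $\bar j$ of cardinality $M-1$ of the products
\[
\psi[0,\varphi(x);j_1-x,v_{j_1};\dots]\;\psi^*[0,\varphi^*(x);j_1-x,v^*_{j_1};\dots].
\]
Take the coefficient of $x^{-2}$ in \eqref{Z1}. By \eqref{core} only the sets without the site $0$ contribute, and \eqref{detK} gives
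\begin{equation}\label{N0}
\CV(\tilde\psi)\bigl(\tfrac12-S_0^z\bigr)\BV(\psi)=-(-1)^M\epsilon_M\,\R_1\,\vartheta(\delta)\,{\sf C}(\bar b|\bar a).
\end{equation}

To find $\R_1$ we differentiate with respect to a twist, a device that goes back to \cite{IzeK84}. The function $\tilde\psi_\beta(\bar y)=\tilde\psi(\bar y+\beta)\theta(\bar y+\beta)/\theta(\bar y)$ is a Bethe function with numerator $\tilde q(\bar y+\beta)$. Its parameters are regular, since all the characters are multiplied by the same factor. By \eqref{nu} and \eqref{RW},
\[
\R(\psi,\tilde\psi_\beta)=\epsilon_M\,\nu\tilde\nu\,W\bigl(g_{\bar a}(y),g_{\bar b}(y+\beta)\bigr).
\]
Taking the residue at $y_1=0$ shows that the left-hand side is $-\beta\R_1+O(\beta^2)$. On the right we replace the columns of $a_M$ and $b_M$ by the combinations $G(y)$ and $\tilde G(y+\beta)$ from \eqref{BE}. The first column is $(0,\dots,0,\gamma)^T$, and the second is $(0,\dots,0,\beta\tilde\gamma,*)^T+O(\beta^2)$. Therefore
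\[
\R_1=-(-1)^M\epsilon_M\,\nu\tilde\nu\gamma\tilde\gamma\,W(g_{\bar a_M},g_{\bar b_M}).
\]
The same calculation shows that $W(g_{\bar a},g_{\bar b})=0$, so $\CV(\tilde\psi)\BV(\psi)=0$ by \eqref{SP}. Now \eqref{N0} becomes \eqref{FFz}.

\section{Discussion}\label{S-D}

The formulas are used most directly in normalized form. In the Hermitian case, let $|\bar a\rangle$ and $|\bar b\rangle$ be nonzero on-shell vectors with self-conjugate sets of momenta and $\tilde M=M+1$. Then propositions~\ref{P-N} and~\ref{P-FF} give
\begin{equation}\label{weight}
\frac{|\langle\bar b|S_0^-|\bar a\rangle|^2}{\langle\bar a|\bar a\rangle\langle\bar b|\bar b\rangle}
=\frac{\prod_m\vartheta(a_m)^2}{\prod_l\vartheta(b_l)^2}\;\frac{{\sf F}(\bar b|\bar a)^2}{{\sf G}(\bar a)\,{\sf G}(\bar b)}.
\end{equation}
These are the spectral weights of the dynamical structure factor. They depend only on the momenta, so the Calogero--Moser eigenfunction never has to be computed. On-shell vectors are of highest weight, and matrix elements between their descendants follow from the Wigner--Eckart theorem.

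As a check of the constants, take the nearest-neighbour limit, in which $\theta$ and $\vartheta$ become $\sinh$ after rescaling and $a=-ip/2$. For $L=4$, the triplet with $p=\pi$ has ${\sf G}=4$, and the singlet with $p=\pm2\pi/3$ has ${\sf G}=256/3$. Formula \eqref{weight} gives $1/3$, in agreement with direct calculation.

Several questions are left aside. We have not studied the completeness of Inozemtsev's ansatz, and we have proved only that equations \eqref{BE} are necessary. Non-regular sets are excluded, and proposition~\ref{P-FF} does not cover two states with a common Bethe parameter. The behaviour of \eqref{weight} as $L\to\infty$ also remains to be analysed.

\appendix

\section{Proof of lemma~\ref{L-dim}}\label{A-dim}

Let $P_m=(\alpha_m,k_m)$ and write $q=e^{\sum k_my_m}\Theta$. Then $\Theta$ lies in the space $\mathcal T$ of entire functions with the same quasi-periodicity as $\Delta(\bar y)\prod_m\theta(y_m+\alpha_m)$. These are the sections of an ample line bundle on $(\CC/\Lambda)^M$. So the spaces $\mathcal T$ form a holomorphic vector bundle of finite rank over the $\alpha_m$ and the periods. The space $\mathcal H$ of Bethe functions is cut out by the linear equations
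\begin{equation}\label{lin}
(k_i-k_j+\partial_i-\partial_j)\Theta\big|_{y_i=y_j}=0.
\end{equation}
Thus $\dim\mathcal H$ is upper semicontinuous, and on an open set where it is constant the spaces $\mathcal H$ form a holomorphic bundle. It suffices to prove that $\dim\mathcal H=1$ for regular $\bar P$.

\medskip
{\sl Step 1: $\mathcal H\ne0$ for all $\bar P$.} We use the intertwining operator of the rational Calogero--Moser system \cite{ChaV90,VesSC93}. For each $n$ there is a differential operator
\[
{\sf D}_n=\prod_{1\le i<j\le n}(\partial_i-\partial_j)+\text{terms of lower order},
\]
whose coefficients are polynomials divided by $\prod_{i<j}(y_i-y_j)$, with the following property. For holomorphic $f$, the expansion of ${\sf D}_nf$ in each $y_i-y_j$ has no constant term.

Fix the $\alpha_m$ and put $k_m=k_m^0/\varepsilon$ with distinct $k_m^0$. Let $\mathcal L$ be the sheaf on $(\CC/\Lambda)^M$ of functions $F$ with characters $\chi_{(\alpha_m,0)}$ such that $F\theta(\bar y)$ is holomorphic. It is an exterior product of line bundles of degree one. Hence $H^0(\mathcal L)\ne0$ and $H^1(\mathcal L)=0$. Let $\mathcal F$ be the sheaf of formal series $F=\sum_{n\ge0}\varepsilon^nF_n$ with the same characters, such that $\Theta=F\Delta(\bar y)\theta(\bar y)$ has holomorphic coefficients and satisfies \eqref{lin}.

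The leading order of \eqref{lin} says that $F_0$ has no poles on the diagonals. So $F\mapsto F_0$ is a map $\mathcal F\to\mathcal L$ with kernel $\varepsilon\mathcal F$. This map is locally surjective. Indeed, near a given point split the variables into groups that coincide modulo $\Lambda$, and choose equal representatives in each group. Let ${\sf D}$ be the product of the operators ${\sf D}_n$ for these groups. Then
\[
F=\frac{e^{-\sum k_my_m}\,{\sf D}\bigl(e^{\sum k_my_m}\theta(\bar y)F_0\bigr)}{\theta(\bar y)\prod(k_i-k_j)},
\]
where the product runs over the pairs $i<j$ in the same group, is a local preimage of $F_0$.

Thus $\mathcal F/\varepsilon\mathcal F\cong\mathcal L$. Since $H^1(\mathcal L)=0$, a nonzero section of $\mathcal L$ lifts successively to all the quotients $\mathcal F/\varepsilon^n\mathcal F$. We get a nonzero solution of \eqref{lin} in $\mathcal T[[\varepsilon]]$. So the maximal minors of this linear system vanish identically in $\varepsilon$. This proves the claim for distinct $k_m$, and semicontinuity gives it in general.

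\medskip
{\sl Step 2: $\dim\mathcal H\le1$ if the $\alpha_m$ lie in a fixed compact set and all $|k_i-k_j|$ are large enough.} Otherwise, take a sequence of two-dimensional spaces of solutions of \eqref{lin} with all $|k_i-k_j|\to\infty$, and pass to a convergent subsequence. The limit is a two-dimensional space of functions $\Theta$ that vanish on all the diagonals. Each of them is divisible by $\Delta(\bar y)$, and the quotient is proportional to $\prod_m\theta(y_m+\alpha_m)$. This is a contradiction.

\medskip
{\sl Step 3: $\dim\mathcal H$ does not depend on the periods, if the values of the characters on the two generators are kept fixed.} Rescale $\Lambda$ to $\ZZ+\tau\ZZ$. Let $\theta_1(y|\tau)$ be the odd Jacobi theta function with zeros on this lattice, and put $f=\psi\prod_m\theta_1(y_m|\tau)$. The Bloch conditions say that $f$ is an eigenfunction of the operators
\[
f\mapsto f|_{y_m\to y_m+1},\qquad f\mapsto e^{\pi i\tau+2\pi iy_m}f|_{y_m\to y_m+\tau},
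\]
with eigenvalues independent of $\tau$. These operators are symmetries of the non-stationary Calogero--Moser equation (cf. \cite{EtiK94,FelV95})
\begin{equation}\label{heat}
4\pi i\,\partial_\tau f=\sum_m\partial_m^2f-2\sum_{m\ne l}\wp(y_m-y_l|\tau)f.
\end{equation}

Take an element of $\mathcal H$ at $\tau=\tau_0$ as the initial value, and solve \eqref{heat} by a formal series in $\tau-\tau_0$ with meromorphic coefficients. By uniqueness of this solution, it satisfies the same quasi-periodicity conditions. By the local calculation of section~\ref{S-BV}, each coefficient has at most a simple pole and no constant term at $y_i=y_j$. Hence the coefficients of $f\prod_{i<j}\theta_1(y_j-y_i|\tau)$ are regular at $y_i=y_j$. By quasi-periodicity they are also regular on the translates of these hyperplanes, so they are entire.

Thus every solution of \eqref{lin} at $\tau_0$ extends to a formal section of $\mathcal T$ that solves \eqref{lin}. This means that the rank of the system at $\tau_0$ is equal to its generic rank.

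\medskip
{\sl Step 4.} A change of the oriented basis of $\Lambda$ amounts to a change of $\tau$. By step 3, $\dim\mathcal H$ is therefore unchanged when all the characters are composed with one element of $SL(2,\ZZ)$. For regular $\bar P$, the linear forms $\log|\chi_{P_i}/\chi_{P_j}|$ on $\Lambda$ are nonzero. Choose a unipotent element of $SL(2,\ZZ)$ that fixes none of them. Under its powers all these forms tend to infinity. If we keep the $\alpha_m$ in a fixed period cell, then all $|k_i-k_j|$ tend to infinity. Now step 2 gives $\dim\mathcal H\le1$.\qed

\section{Proof of lemma~\ref{L-Wr}}\label{A-Wr}

We start with a local formula. Let $q$ satisfy the last condition in \eqref{psi}, and let $f_1,\dots,f_M$ be holomorphic near $w$. Then
\begin{equation}\label{loc}
\lim_{\bar y\to(w,\dots,w)}\frac1{\Delta(\bar y)}\sum_{\sigma}\operatorname{sgn}\sigma\;
q(y_{\sigma(1)},\dots,y_{\sigma(M)})\prod_mf_m(y_{\sigma(m)})=\frac{q(w,\dots,w)\,W(f_1,\dots,f_M;w)}{d_{M-1}}.
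\end{equation}
To prove it, note that the homogeneous Taylor components of $q$ at $(w,\dots,w)$ are quasi-invariant polynomials. For a partition $\lambda$ of $M$, let $n(\lambda)=\sum_i(i-1)\lambda_i$, and let $\lambda'$ be the conjugate partition. The irreducible representation $\lambda$ of $\mathfrak S_M$ occurs in polynomials only in degrees at least $n(\lambda)$. By \cite{FelVes03,BerEG03}, it occurs in quasi-invariant polynomials only in degrees at least $\binom M2+2n(\lambda)-n(\lambda')$. In the antisymmetrization, a component of $q$ of type $\lambda$ is paired with a component of $\prod_mf_m(y_m)$ of type $\lambda'$. Their total degree is at least $\binom M2+2n(\lambda)$. So only the trivial representation contributes to the limit, and only the constant term of $q$ does. This gives \eqref{loc}.

Now take $f_m(y)=g_{P_m}(w-y)/\theta(w-y)$ and $\Phi=\psi[y_1,f(y_1);\dots;y_M,f(y_M)]$. The function $\Phi$ is elliptic in each variable. It is symmetric, so its simple poles on the diagonals cancel. It has only simple poles at $y_m=0$ and $y_m=w$ modulo $\Lambda$. Hence its $M$-fold residues at $(0,\dots,0)$ and $(w,\dots,w)$ differ by the factor $(-1)^M$. Evaluating both by \eqref{loc} we obtain
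\[
q(0,\dots,0)\,W(g_{\bar P};w)=q(w,\dots,w)\,W(g_{\bar P};0).
\]
Apply this to the Bethe function with numerator $q(\bar y+\beta)$, choosing $\beta$ so that $W(g_{\bar P};\beta)\ne0$. This proves \eqref{nu}.

Let $\psi$ be on-shell and $\nu\ne0$. By \eqref{nu}, $W(g_{\bar P};w)$ is divisible by $\theta(w)^M$. It has only $M$ zeros modulo $\Lambda$, so its order at $0$ is exactly $M$, and $\hat q(0)\ne0$. The restriction of $\psi$ to $y_l=0$ is a Bethe function with parameters $\bar P_l$, and its numerator at the origin is $\pm\hat q(0)$. Applying \eqref{nu} to it we get $W(g_{\bar P_l})\ne0$.

So the orders of vanishing in the span of $g_{\bar P}$ include $0,\dots,M-2$. Since the Wronskian has order $M$, the remaining order is $2M-1$. This proves \eqref{BE}. Finally, $W(g_{\bar P};w)=\gamma\,W(g_{\bar P_M})\,w^M/M!+O(w^{M+1})$, which together with \eqref{nu} gives \eqref{q0}.\qed

\section{Proof of lemma~\ref{L-CM}}\label{A-CM}

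(i) We have
\[
\Gamma(\alpha,k)=\theta(\alpha)k^\ell+\bigl(\ell\theta'(\alpha)+e_{\ell-1}\theta(\alpha)\bigr)k^{\ell-1}+\dots,
\]
with entire coefficients. The roots are locally bounded for $\alpha\notin\Lambda$. Near a point of $\Lambda$ exactly one root, counted with multiplicity, is unbounded. Hence multiple roots are locally bounded everywhere.

Suppose that for generic $\alpha$ there are $n$ multiple roots, counted with multiplicity. Their sum $s(\alpha)$ extends to an entire function, with $s(\alpha+\omega)=s(\alpha)$ and $s(\alpha+L)=s(\alpha)-nc$. Then $s'$ is elliptic and entire, so $s$ is linear. Being $\omega$-periodic, it is constant, and $n=0$.

\medskip
(ii) Take any distinct $z_1,\dots,z_\ell$ modulo $\Lambda$. First let $\alpha\notin\Lambda$, and put $f_P(y)=g_P(y)/(g_P(0)\theta(y))$. The function $\sum_jt_jf_P(y-z_j)$ has the required expansions with the upper sign if and only if the vector $(t_j)$ is annihilated by the matrix
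\[
{\sf L}_{ii}=\frac{g_P'(0)}{g_P(0)}-\eta_i,\qquad {\sf L}_{ij}=f_P(z_i-z_j)\quad(i\ne j).
\]
For the lower sign one replaces $P$ by $-P$ and $\eta_i$ by $-\eta_i$. This turns ${\sf L}$ into $-{\sf L}^T$. So both functions exist if $\det{\sf L}=0$. By linearity in the rows and by \eqref{Frob},
\begin{align*}
g_P(0)\det{\sf L}&=g_P(0)\prod_i(\partial_{h_i}-\eta_i)\,\det_{i,j}\bigl(h_if_P(z_i-z_j+h_i)\bigr)\Big|_{\bar h=0}\\
&=\prod_i(\partial_{h_i}-\eta_i)\bigl(g_P(h_1+\dots+h_\ell)\,Y(\bar h)\bigr)\Big|_{\bar h=0}.
\end{align*}
Here $Y$ is holomorphic near $0$, does not depend on $P$, and $Y(0)=1$.

The last expression is a linear combination of $g_P(0),\dots,g_P^{(\ell)}(0)$. The coefficient of $g_P^{(\ell-n)}(0)$ is the $n$th elementary symmetric polynomial in the $-\eta_i$, plus terms of lower degree. The elementary symmetric polynomials of degrees $1,\dots,\ell$ have no common zero except the origin. So these coefficients define a finite, and hence surjective, map $\CC^\ell\to\CC^\ell$. Thus we can choose the $\eta_i$ so that $g_P(0)\det{\sf L}=\Gamma(P)$.

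It remains to consider a zero $P$ of $\Gamma$ with $\alpha\in\Lambda$. Since $\Gamma(\alpha,\cdot)\not\equiv0$, it is a limit of zeros with $\alpha\notin\Lambda$. After multiplication by $\prod_j\theta(y-z_j)$, the corresponding Bloch functions lie in a vector bundle of theta functions of order $\ell$. Normalizing them and passing to a convergent subsequence, we obtain the required functions at $P$.\qed

\begin{thebibliography}{99}

\bibitem{Gau83} M.~Gaudin, {\it La fonction d'onde de Bethe}, Masson, Paris, 1983.

\bibitem{Kor82} V.~E.~Korepin, {\it Calculation of norms of Bethe wave functions}, Comm. Math. Phys. {\bf 86} (1982) 391.

\bibitem{Sla89} N.~A.~Slavnov, {\it Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz}, Theor. Math. Phys. {\bf 79} (1989) 502.

\bibitem{KitMT99} N.~Kitanine, J.~M.~Maillet, V.~Terras, {\it Form factors of the XXZ Heisenberg spin-$1/2$ finite chain}, Nucl. Phys. B {\bf 554} (1999) 647.

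\bibitem{CauM05} J.-S.~Caux, J.~M.~Maillet, {\it Computation of dynamical correlation functions of Heisenberg chains in a magnetic field}, Phys. Rev. Lett. {\bf 95} (2005) 077201.

\bibitem{Ino90} V.~I.~Inozemtsev, {\it On the connection between the one-dimensional $S=1/2$ Heisenberg chain and Haldane--Shastry model}, J. Stat. Phys. {\bf 59} (1990) 1143.

\bibitem{Ino95} V.~I.~Inozemtsev, {\it On the spectrum of $S=1/2$ XXX Heisenberg chain with elliptic exchange}, J. Phys. A {\bf 28} (1995) L439.

\bibitem{Ino00} V.~I.~Inozemtsev, {\it Bethe-ansatz equations for quantum Heisenberg chains with elliptic exchange}, Regul. Chaotic Dyn. {\bf 5} (2000) 243.

\bibitem{FelV95} G.~Felder, A.~Varchenko, {\it Integral representation of solutions of the elliptic Knizhnik--Zamolodchikov--Bernard equations}, Int. Math. Res. Not. (1995), no.~5, 221.

\bibitem{KlaL22} R.~Klabbers, J.~Lamers, {\it How coordinate Bethe ansatz works for Inozemtsev model}, Comm. Math. Phys. {\bf 390} (2022) 827, arXiv:2009.14513.

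\bibitem{Cha24} O.~Chalykh, {\it Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.

\bibitem{HalZ93} F.~D.~M.~Haldane, M.~R.~Zirnbauer, {\it Exact calculation of the ground-state dynamical spin correlation function of a $S=1/2$ antiferromagnetic Heisenberg chain with free spinons}, Phys. Rev. Lett. {\bf 71} (1993) 4055.

\bibitem{JiaLM26} Y.~Jiang, J.~Lamers, Y.~Miao, {\it Norms, overlaps and Yangian descendants for the Haldane--Shastry spin chain}, arXiv:2606.20168.

\bibitem{Ser12} D.~Serban, {\it A note on the eigenvectors of long-range spin chains and their scalar products}, arXiv:1203.5842.

\bibitem{ChaV90} O.~A.~Chalykh, A.~P.~Veselov, {\it Commutative rings of partial differential operators and Lie algebras}, Comm. Math. Phys. {\bf 126} (1990) 597.

\bibitem{ChaEO03} O.~Chalykh, P.~Etingof, A.~Oblomkov, {\it Generalized Lam\'e operators}, Comm. Math. Phys. {\bf 239} (2003) 115.

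\bibitem{MukV04} E.~Mukhin, A.~Varchenko, {\it Critical points of master functions and flag varieties}, Commun. Contemp. Math. {\bf 6} (2004) 111.

\bibitem{KosM12} I.~Kostov, Y.~Matsuo, {\it Inner products of Bethe states as partial domain wall partition functions}, JHEP {\bf 10} (2012) 168.

\bibitem{Kri80} I.~M.~Krichever, {\it Elliptic solutions of the Kadomtsev--Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. {\bf 14} (1980) 282.

\bibitem{DHoP98} E.~D'Hoker, D.~H.~Phong, {\it Calogero--Moser systems in $SU(N)$ Seiberg--Witten theory}, Nucl. Phys. B {\bf 513} (1998) 405.

\bibitem{Zei99} D.~Zeilberger, {\it Proof of a conjecture of Chan, Robbins, and Yuen}, Electron. Trans. Numer. Anal. {\bf 9} (1999) 147, arXiv:math/9811108.

\bibitem{IzeK84} A.~G.~Izergin, V.~E.~Korepin, {\it The quantum inverse scattering method approach to correlation functions}, Comm. Math. Phys. {\bf 94} (1984) 67.

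\bibitem{VesSC93} A.~P.~Veselov, K.~L.~Styrkas, O.~A.~Chalykh, {\it Algebraic integrability for the Schr\"odinger equation and finite reflection groups}, Theor. Math. Phys. {\bf 94} (1993) 182.

\bibitem{EtiK94} P.~Etingof, A.~Kirillov, Jr., {\it Representations of affine Lie algebras, parabolic differential equations, and Lam\'e functions}, Duke Math. J. {\bf 74} (1994) 585.

\bibitem{FelVes03} G.~Felder, A.~P.~Veselov, {\it Action of Coxeter groups on $m$-harmonic polynomials and KZ equations}, Mosc. Math. J. {\bf 3} (2003) 1269, arXiv:math/0108012.

\bibitem{BerEG03} Yu.~Berest, P.~Etingof, V.~Ginzburg, {\it Cherednik algebras and differential operators on quasi-invariants}, Duke Math. J. {\bf 118} (2003) 279.

\end{thebibliography}

\end{document}
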